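\documentclass{amsart}
\usepackage{a4wide,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\textnew}[1]{\textit{\textbf{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\Circ}{\mathcal Z}
\newcommand{\bdd}{\widehat{\F}}
\newcommand{\DKK}{\mathsf{DKK}}
\newcommand{\DKKred}{\mathsf{DKK}_{\rm red}}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{\mathsf u}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\inc}{in}
\DeclareMathOperator{\out}{out}
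\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\conv}{conv}

\title[Flow cones of arbitrary framed graphs]{Flow cones of arbitrary framed graphs,\\ planarity, and the faces of the mutoperhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danilov, Karzanov, and Koshevoy (DKK) triangulated the flow cone of a framed acyclic graph. Abram, Bastidas, Dequ\^ene, Morales, Park, and Thomas extended this triangulation, together with a volume formula, to two-coloured graphs whose cycles are monochromatic. We find the exact range in which such a triangulation exists. For an arbitrary framed directed graph, the DKK cones cover the flow cone if and only if every strong component is planar. They are finite in number if and only if, in addition, each strong component has all its external edges in one face. Throughout this range we prove that the triangulation is regular, that its $h$-vector does not depend on the framing, and that the volume of the flow complex counts certain integer flows. When all cycles are exceptional, the triangulation is a cone over a triangulation of an ordinary flow polytope.

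As applications, we show that nested cycles have multiset Eulerian $h$-polynomials, and we solve the two problems posed by Abram et al.\ about the mutoperhedron: we realize it with the facet normals of the permutohedron, and we give an explicit dimension-preserving bijection between the faces of the two polytopes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flow on a directed graph can usually be split into paths and cycles in many ways. A \textnew{framing}, which orders the incoming and the outgoing edges at each vertex, singles out one of them: the one in which nothing crosses. For an acyclic graph, Danilov, Karzanov, and Koshevoy \cite{DKK} showed that the noncrossing families of paths form a regular unimodular triangulation of the cone of nonnegative flows. Its maximal cones are counted by the integer flows in the volume formula of Postnikov--Stanley \cite{PS} and Baldoni--Vergne \cite{BV}, through a bijection of M\'esz\'aros--Morales--Striker \cite{MMS}.

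The connection with gentle algebras found in \cite{Kentucky} led to two extensions to graphs with cycles. Abram, Bastidas, Dequ\^ene, Morales, Park, and Thomas \cite{ABD} treat \textnew{cyclic ample framings}. Here each internal vertex has one red and one blue incoming edge, and one red and one blue outgoing edge; the colours give the framing; and every cycle is monochromatic. They obtain a finite unimodular triangulation and a volume formula. They also remark that the triangulation survives whenever each cycle uses only first edges or only last edges. Berggren \cite{Ber25} works under the opposite assumption on cycles. He finds that there can be infinitely many cones, and that these can miss irrational flows. More recently, he proved in \cite{Ber26} that for \emph{any} framed graph $H$, the noncrossing families of paths and closed walks span a fan of unimodular cones which contains all rational flows. We denote this fan by $\DKK(H)$.

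This leaves the question of when $\DKK(H)$ is a finite triangulation of the flow cone $\F^+(H)$, or even covers it, and of how much of the acyclic theory then survives. We describe our answers below.

\subsection{Triangulations of flow cones}

A framing prescribes a cyclic order of the edges around each vertex. Call a strong component \textnew{planar} if it can be drawn in the plane with these cyclic orders. Call it \textnew{disc-planar} if, moreover, all edges that enter or leave it start out in one face of the drawing. Both conditions can be checked by tracing faces.

\begin{theorem}[Theorems \ref{thm:cover} and \ref{thm:finite}]
Let $H$ be any framed directed graph.
\begin{enumerate}
\item The cones of $\DKK(H)$ cover $\F^+(H)$ if and only if every strong component is planar.
\item The fan $\DKK(H)$ is finite if and only if every strong component is disc-planar. In that case it is a regular unimodular triangulation of $\F^+(H)$, and its rays are spanned by the simple source-to-sink paths and the cycles.
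\end{enumerate}
\end{theorem}

In the second case we say that $H$ is of \textnew{finite type}. This class is strictly larger than that of \cite{ABD}, even among two-coloured graphs: cycles may share edges, cross each other, and use both colours (Example~\ref{ex:mixed}). Regularity comes from an explicit height function, which works for every framed graph (Theorem~\ref{thm:height}).

\subsection{Cyclic volume integer flows}

The flow complex $\bdd(H)$ was introduced in \cite{ABD} as a bounded substitute for the flow polytope. We extend its definition to all graphs, without reference to a framing, and we extend the volume formula to the whole range where the triangulation exists.

\begin{theorem}[Theorems \ref{thm:complex} and \ref{thm:bijection}]
For any framed graph $H$, the full-dimensional cones of $\DKK(H)$ are in bijection with the cyclic volume integer flows of Definition~\ref{def:volflow}. If $H$ is of finite type, their number is $\vol\bdd(H)$, and all framings of finite type of $H$ give the same $h$-vector.
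\end{theorem}

In general, the definition of these flows involves conditions beyond netflow. In the setting of \cite{ABD} the extra conditions can be removed, by passing to the acyclic graph $\overline H$ obtained by contracting the strong components. A cycle is \textnew{exceptional} if it lies in every maximal cone; monochromatic cycles are examples.

\begin{theorem}[Theorem \ref{thm:condense}]
If $H$ is of finite type, then $\vol\bdd(H)\ge\vol\F_1(\overline H)$, with equality if and only if every cycle is exceptional. In that case, $\DKK(H)$ modulo the cycles is a regular unimodular triangulation of the flow polytope $\F_1(\overline H)$.
\end{theorem}

\subsection{Nested cycles and the mutoperhedron}

For the graph $H_{c,p}$ of $c$ nested $p$-cycles, the volume was computed in \cite{ABD}. The face numbers were computed there for $p=2$, where the dual polytope is the \textnew{mutoperhedron} $\mathcal M_c$, and the case $c=1$ was identified with the cyclohedron. We obtain the face numbers for all $c$ and $p$, and we solve the two problems that close \cite[\S 9]{ABD}.

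\begin{theorem}[Corollary \ref{cor:nested} and Theorems \ref{thm:ineq} and \ref{thm:faces}]
The $h$-polynomial of $\DKK(H_{c,p})$ counts the permutations of the multiset $\{1^{p-1},\dots,(c+1)^{p-1}\}$ by descents. The mutoperhedron $\mathcal M_c$ is cut out of a hyperplane of $\RR^{c+1}$ by inequalities $\sum_{i\in I}y_i\le z_I$ with explicit constants $z_I$. Its faces are in explicit dimension-preserving bijection with those of the permutohedron $\Pi_{c+1}$.
\end{theorem}

\subsection*{Outline}
Section~\ref{s:background} fixes notation and recalls the noncrossing decomposition of a flow. Section~\ref{s:height} constructs the height function, and Section~\ref{s:planar} proves the planarity criteria. Volumes are the subject of Section~\ref{s:volume}. Sections~\ref{s:nested} and~\ref{s:muto} apply the results to nested cycles and to the mutoperhedron.

\section{Background on framed graphs and flow cones}\label{s:background}

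\subsection{Notation, flows, and routes}

Let $H=(V,E)$ be a finite connected directed graph, with loops and parallel edges allowed. A vertex is \textnew{internal} if it is neither a source nor a sink, and $V_0$ is the set of internal vertices. The \textnew{netflow} of $f\in\RR^E$ at $v$ is the sum of $f$ over the outgoing edges $\out(v)$ minus its sum over the incoming edges $\inc(v)$. The \textnew{flow space} $\F(H)$ consists of the vectors with netflow zero at all internal vertices. Its nonnegative elements form the \textnew{flow cone} $\F^+(H)$. We write $\val(f)$ for the total flow on the source edges. For an acyclic graph $G$, the \textnew{flow polytope} $\F_1(G)$ is the slice $\val=1$ of $\F^+(G)$.

\begin{convention}\label{conv}
Sources and sinks have degree one, and every edge lies on a walk from a source to a sink.
\end{convention}

This is harmless. An edge lying neither on such a walk nor on a cycle carries no nonnegative flow and can be deleted. Each connected component that remains either satisfies the second condition or is strongly connected. In the latter case, attach a source and a sink to one vertex and put the new edges last in the framing; this only multiplies the cone and its fan by a ray. Under the convention, $\F^+(H)$ spans $\F(H)$, which has dimension
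\[ d:=\#E-\#V_0. \]

An \textnew{open route} is a directed walk from a source to a sink. A \textnew{closed route} is a closed directed walk, taken up to rotation, which is not a proper power. Routes may repeat edges, and $\one_\rho(e)$ is the number of times that $\rho$ uses $e$. A route is \textnew{simple} if it visits no vertex twice, and a \textnew{cycle} is a simple closed route. Every $f\in\F^+(H)$ is a nonnegative combination of simple routes, in which the open routes have total weight $\val(f)$.

\subsection{Framings and cliques}

From now on $H$ is \textnew{framed}: the sets $\inc(v)$ and $\out(v)$ are totally ordered for each $v\in V_0$. A \textnew{passage} of a route through $v$ is one of its visits to $v$. It cuts the route into a \textnew{prefix} and a \textnew{suffix}; for a closed route, these are infinite periodic walks. Two prefixes ending at $v$ are compared by reading backwards from $v$ until they use different edges, and comparing those edges in the framing. Suffixes are compared by reading forwards.

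Two passages through $v$ \textnew{cross} if one has the strictly smaller prefix and the other has the strictly smaller suffix. Two routes, possibly equal, are \textnew{compatible} if no passage of one crosses a passage of the other. A \textnew{clique} is a set of routes that are compatible with each other and with themselves. For a clique $K$, let $\sigma_K$ be the cone spanned by the $\one_\rho$ with $\rho\in K$, and let $\DKK(H)$ be the set of these cones.

Simple routes are self-compatible. A route is \textnew{exceptional} if it is compatible with itself and with every self-compatible route. When the framing comes from a two-colouring, a monochromatic route is exceptional, since its prefixes and suffixes are all minimal or all maximal.

\subsection{Strands}

The following construction is the usual picture of a measured train track \cite{PH}, and it underlies the flow algorithm of \cite{Ber25}. For $f\in\F(H)$, put
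\[
\alpha_f(e):=\sum_{e'\prec e\text{ in }\inc(\head e)}f(e'),\qquad
\beta_f(e):=\sum_{e'\prec e\text{ in }\out(\tail e)}f(e').
\]
For $f\in\F^+(H)$, let $X_f:=\{(e,y) : e\in E,\ 0\le y<f(e)\}$. If $v=\head(e)$ is internal, define $T_f(e,y):=(e',y')$, where $e'\in\out(v)$ and
\[ \alpha_f(e)+y=\beta_f(e')+y'. \]
We call this number the \textnew{level} of the passage through $v$. The partial map $T_f$ is injective and is a piecewise translation. Its orbits are the \textnew{strands} of $f$.

Two strands keep their relative order while they share edges, and where they part, the lower one takes the smaller edge. This holds both forwards and backwards, so \emph{strands never cross}.

The next result is due to \cite{DKK} for acyclic graphs, to \cite{ABD} for cyclic ample framings, and to Berggren \cite{Ber26} in general. We include a proof because we need the description by strands.

\begin{proposition}\label{prop:unique}
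Every integer flow $f\in\F^+(H)$ is, in exactly one way, a combination $\sum_{\rho\in K}\lambda_\rho\one_\rho$ with $K$ a clique and positive integers $\lambda_\rho$. The strands of $f$ follow the routes of $K$, and those following a closed route close up after one turn. Consequently, $\DKK(H)$ is a fan of unimodular cones containing all rational points of $\F^+(H)$, and a clique has at most $d$ elements.
\end{proposition}

\begin{proof}
The map $T_f$ sends unit intervals to unit intervals, so every strand is finite or periodic. Since strands do not cross, they give a decomposition of the required form.

Conversely, take such a decomposition, with $\lambda_\rho$ numbered copies of each $\rho$. Order the passages through each vertex by prefix, then by suffix, then by copy number. This is a total order, because the prefix and suffix determine the route and the position on it. As there are no crossings, comparing suffixes first gives the same order. The passages are therefore sorted both by incoming edge and by outgoing edge. Moreover, two occurrences of an edge $e$ are ordered in the same way at its two ends. Placing the occurrences of $e$ at $(e,0),\dots,(e,f(e)-1)$ in this order identifies the copies with orbits of $T_f$. This proves uniqueness and the statement on strands.

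A rational linear relation in a clique would give two decompositions of one integer flow, so cliques are linearly independent. If $f\in\sigma_K$ is integral, applying uniqueness to a multiple of $f$ shows that its coefficients are integers. Hence $\sigma_K$ is unimodular. Finally, the rational cones $\sigma_K\cap\sigma_{K'}$ and $\sigma_{K\cap K'}$ have the same rational points, so they are equal.
\end{proof}

\section{A height function for arbitrary framings}\label{s:height}

Let $a(e)$ be the number of edges preceding $e$ in $\inc(\head e)$, and let $b(e)$ be the number preceding it in $\out(\tail e)$. Let $D$ bound all indegrees and outdegrees, and fix $0<\varepsilon<1/D$. The \textnew{height} of a route $\rho=e_1\cdots e_k$ is
\begin{equation}\label{eq:height}
\eta(\rho):=-\sum_{i=1}^k\sum_{j>i}\varepsilon^{j-i}a(e_i)\,b(e_j).
\end{equation}
Here $j\le k$ if $\rho$ is open, while for a closed route $j$ is unbounded and indices are read modulo $k$. Rapidly decreasing weights are also how regularity is proved in \cite{DKK}. With closed routes, however, removing one crossing changes infinitely many terms, and we use a resolvent identity to control them.

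\begin{theorem}\label{thm:height}
Among all multisets of routes whose indicator vectors add up to a given integer flow $f$, the decomposition of Proposition~\ref{prop:unique} is the unique one of minimum total height.
\end{theorem}

\begin{proof}
Let $X$ be a set with $f(e)$ copies of each edge $e$, and regard $a$ and $b$ as vectors in $\RR^X$. A \emph{wiring} $s$ consists of a bijection, at each internal vertex, from the incoming copies to the outgoing copies. Its orbits form a multiset of routes with sum $f$, where the $k$-th power of a closed route counts as $k$ copies of that route. Every such multiset arises in this way. Let $M$ be the matrix with $M_{x,s(x)}=1$ and all other entries zero, and let $R=(I-\varepsilon M)^{-1}=\sum_{k\ge0}\varepsilon^kM^k$. The total height of $s$ is $-a^{\mathsf T}(R-I)b$.

There are finitely many wirings. It therefore suffices to lower the height of any wiring that has a crossing. Move the two crossing passages backwards until their incoming edges differ. This gives copies $x,y$ of different edges with the same head, such that $a(x)<a(y)$ and the suffix starting with $s(x)$ is larger than the suffix starting with $s(y)$. Let $s'$ be obtained from $s$ by exchanging $s(x)$ and $s(y)$, and let $M'$ and $R'$ be its matrices. Then
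\[ M'-M=(\mathbf e_y-\mathbf e_x)(\mathbf e_{s(x)}-\mathbf e_{s(y)})^{\mathsf T}. \]
Since $R'-R=\varepsilon R'(M'-M)R$, the height drops by
\[
\varepsilon\,\big[(a^{\mathsf T}R')_y-(a^{\mathsf T}R')_x\big]\,\big[(Rb)_{s(x)}-(Rb)_{s(y)}\big].
\]
Now $(a^{\mathsf T}R')_w=\sum_{k\ge0}\varepsilon^ka(s'^{-k}w)$ and $(Rb)_w=\sum_{k\ge0}\varepsilon^kb(s^kw)$, where undefined terms are zero. All digits lie in $\{0,\dots,D-1\}$, and $(D-1)\varepsilon/(1-\varepsilon)<1$. So such sums compare as their digit sequences do lexicographically. The first bracket is positive because $a(y)>a(x)$. The second is positive by the order of the two suffixes.
\end{proof}

Let $\widehat\eta$ be the function which is linear on each $\sigma_K$ and takes the value $\eta(\rho)$ at $\one_\rho$ for $\rho\in K$.

\begin{corollary}\label{cor:regular}
For rational $f,g\in\F^+(H)$ we have $\widehat\eta(f+g)\le\widehat\eta(f)+\widehat\eta(g)$, with equality if and only if $f$ and $g$ lie in a common cone. If $\DKK(H)$ is finite, it is a regular triangulation of $\F^+(H)$.
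\end{corollary}

\begin{proof}
Clear denominators and apply Theorem~\ref{thm:height} to the union of the decompositions of $f$ and $g$. If the fan is finite, its support is closed, hence equal to $\F^+(H)$, and $\widehat\eta$ is continuous. The first statement then says that $\widehat\eta$ is convex and that its maximal domains of linearity are the maximal cones.
\end{proof}

\section{Triangulations and planarity}\label{s:planar}

\subsection{The intersection form}

By a \textnew{strong component} we mean a strongly connected component with at least one edge. Let $\Circ(H)\subseteq\F(H)$ be the span of the cycles. It consists of the flows supported on the strong components. For $q\in\Circ(H)$ and $f\in\F(H)$, define
\[
\omega(q,f):=\sum_{e\in E}q(e)\big(\alpha_f(e)-\beta_f(e)\big).
\]
This is a version of Thurston's intersection form on a train track \cite{PH}.

\begin{lemma}\label{lem:drift}
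If a strand of $f$ leaves a vertex at level $y$ and follows a closed walk $W$, it returns at level $y+\omega(\one_W,f)$. If $\gamma$ is a closed route in a clique $K$, then $\omega(\one_\gamma,\cdot)$ vanishes on the span of $\sigma_K$.
\end{lemma}

\begin{proof}
Traversing an edge $e$ changes the level by $\alpha_f(e)-\beta_f(e)$, which gives the first claim. Let $f$ be a positive integer combination of all the routes of $K$. By Proposition~\ref{prop:unique}, some strand of $f$ closes up after one turn around $\gamma$, so $\omega(\one_\gamma,f)=0$. Such flows $f$ span the same space as $\sigma_K$.
\end{proof}

Draw each internal vertex as a disc, with the incoming edges on the left and the outgoing edges on the right, both increasing from bottom to top. For a strong component $S$, join its discs by untwisted bands along its edges. This gives an oriented surface $\Sigma_S$ with boundary. An edge entering or leaving $S$ is a \textnew{leg} of $S$, and it meets $\partial\Sigma_S$ in one point.

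\begin{definition}
The component $S$ is \textnew{planar} if $\Sigma_S$ has genus zero. It is \textnew{disc-planar} if, in addition, all its legs meet the same component of $\partial\Sigma_S$.
\end{definition}

\begin{lemma}\label{lem:topology}
The form $\omega$ vanishes on $\Circ(H)\times\Circ(H)$ if and only if every strong component is planar. It vanishes on $\Circ(H)\times\F(H)$ if and only if every strong component is disc-planar.
\end{lemma}

\begin{proof}
Fix a strong component $S$ and write $\Sigma=\Sigma_S$. The part of a flow $f$ lying in $\Sigma$ defines a class $[f]\in H_1(\Sigma,\partial\Sigma;\RR)$. Let $C$ be a cycle of $S$, and push it slightly to its lower side. Near a vertex where $C$ enters by $e$ and leaves by $e'$, the displaced curve meets the incoming edges preceding $e$ with one sign, and the outgoing edges preceding $e'$ with the other. It meets no other edges. So, up to a global sign, $\omega(\one_C,f)$ is the intersection number of $C$ with $[f]$. As $S$ is strongly connected, its cycles span $H_1(\Sigma;\RR)$. By Poincar\'e--Lefschetz duality, $\omega(\one_C,f)=0$ for all cycles $C$ of $S$ if and only if $[f]=0$. We use the exact sequence
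\[
H_1(\Sigma)\xrightarrow{\ \iota\ }H_1(\Sigma,\partial\Sigma)\xrightarrow{\ \partial\ }H_0(\partial\Sigma),
\]
in which the rank of $\iota$ is twice the genus.

The classes $[q]$ with $q\in\Circ(H)$ form the image of $\iota$. This proves the first claim.

If $S$ is disc-planar, then $\partial[f]=0$ for every $f$, because equal amounts of flow enter and leave $S$. Thus $[f]$ lies in the image of $\iota$, which is zero. Conversely, suppose $[f]=0$ for all $f$. Then $S$ is planar. By Convention~\ref{conv}, $S$ has both entering and leaving legs. Given one of each, some open route $\rho$ uses these two legs of $S$ and no others. The equation $\partial[\one_\rho]=0$ says that they meet the same boundary component.
\end{proof}

\subsection{Covering the flow cone}

\begin{theorem}\label{thm:cover}
The cones of $\DKK(H)$ cover $\F^+(H)$ if and only if every strong component of $H$ is planar.
\end{theorem}

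\begin{proof}
Suppose the cones cover, and let $C,C'$ be cycles. Write $\one_C+\sqrt2\,\one_{C'}$ as a positive combination of a clique $K$. This flow vanishes on the source edges, so all routes in $K$ are closed. The span of $\sigma_K$ is defined by rational equations, so it contains both $\one_C$ and $\one_{C'}$. Lemma~\ref{lem:drift} gives $\omega(\one_C,\one_{C'})=0$, and Lemma~\ref{lem:topology} gives planarity.

Conversely, assume planarity and let $f\in\F^+(H)$. Let $A\subseteq X_f$ be the set of points on source edges whose strands never reach a sink. The sets $T_f^k(A)$, for $k\ge0$, are disjoint and have equal measure, so $A$ has measure zero.

The open routes followed by strands form a clique, so there are finitely many of them. The starting points of the strands following a given open route $\rho$ form a half-open interval, say of length $\lambda_\rho$. Hence the union $Y$ of all these strands is a finite union of intervals of the form $[y,y')$, and so is $Y':=X_f\setminus Y$. The length of $Y'$ on an edge $e$ is $q(e)$, where
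\[ q:=f-\sum_\rho\lambda_\rho\one_\rho\in\F^+(H). \]
Since $A$ is null, $\val(q)=0$, so $q\in\Circ(H)$. Closing up the gaps left by $Y$ identifies $Y'$ with $X_q$ and preserves the order at each vertex. It therefore identifies the restriction of $T_f$ to $Y'$ with $T_q$.

A strand of $q$ never ends, so it revisits a vertex. By Lemmas~\ref{lem:drift} and~\ref{lem:topology}, it does so at the same level. As $T_q$ is injective, the strand is periodic and follows a cycle. Thus $f$ is a nonnegative combination of finitely many routes, each followed by a strand of $f$. These routes form a clique.
\end{proof}

\subsection{Graphs of finite type}

\begin{lemma}\label{lem:absorb}
Suppose $\DKK(H)$ is finite. Let $B$ be a clique, $q=\sum_{\rho\in B}\one_\rho$, and $f\in\F^+(H)$. Then $f+nq\in\sigma_K$ for some $n\in\NN$ and some clique $K\supseteq B$.
\end{lemma}

\begin{proof}
Some cone $\sigma_K$ contains $f+nq$ for infinitely many $n$. Being closed, it contains $q$. Proposition~\ref{prop:unique} then gives $B\subseteq K$.
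\end{proof}

\begin{theorem}\label{thm:finite}
For a framed graph $H$, the following are equivalent:
\begin{enumerate}
\item $\DKK(H)$ is finite;
\item $\omega$ vanishes on $\Circ(H)\times\F(H)$;
\item every self-compatible route is simple;
\item every strong component is disc-planar.
\end{enumerate}
When they hold, $\DKK(H)$ is a regular unimodular flag triangulation of $\F^+(H)$, whose rays are spanned by the simple routes.
\end{theorem}

\begin{proof}
Conditions (2) and (4) are equivalent by Lemma~\ref{lem:topology}, and (3) clearly implies (1).

Assume (1), and let $C$ be a cycle and $f\in\F^+(H)$. By Lemma~\ref{lem:absorb}, both $\one_C$ and some $f+n\one_C$ lie in a cone $\sigma_K$ with $C\in K$. Lemma~\ref{lem:drift} gives $\omega(\one_C,f)=0$. This proves (2).

Assume (2), and let $\rho$ be self-compatible. By Proposition~\ref{prop:unique}, a strand of $\one_\rho$ traverses $\rho$, closing up after one turn if $\rho$ is closed. Two different passages of $\rho$ through one vertex would occur at different levels. The closed walk $W$ between them would then have $\omega(\one_W,\one_\rho)\ne0$, by Lemma~\ref{lem:drift}. This proves (3).

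The last statement follows from Proposition~\ref{prop:unique} and Corollary~\ref{cor:regular}.
\end{proof}

We say that $H$ is of \textnew{finite type} if these conditions hold.

\begin{corollary}
If every cycle of $H$ is exceptional, then $H$ is of finite type. In particular, cyclic ample framings are of finite type.
\end{corollary}

\begin{proof}
The self-compatible routes span $\F(H)$, so Lemma~\ref{lem:drift} gives condition (2).
\end{proof}

\begin{example}\label{ex:mixed}
Take red edges $u\to v$ and $v\to u$, and a blue cycle $u\to v\to w_1\to w_2\to u$. Attach a red source edge and a red sink edge to each $w_i$, and let red precede blue. There are four cycles. Two of them use both colours, and these two cross. The quantity $\alpha_f(e)-\beta_f(e)$ vanishes on the red edges and on the blue edge $u\to v$, and its sum along $v\to w_1\to w_2\to u$ is zero. So the graph is of finite type. Here $d=6$, and there are nine simple routes, of which four are monochromatic. Modulo these four, $\DKK(H)$ is a complete two-dimensional fan with five rays.
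\end{example}

\begin{example}
Both remaining behaviours occur. A $2$-cycle with one red and one blue edge, completed by four legs to a two-coloured graph, is planar but not disc-planar. Its flow cone is covered by infinitely many cones; this is the Kronecker example of \cite{Ber25}. A vertex carrying two loops, ordered oppositely in $\inc(v)$ and $\out(v)$, gives a surface of genus one. For any graph containing it, some flows lie in no cone.
\end{example}

\section{The flow complex and its volume}\label{s:volume}

\subsection{A polyhedral complex}

For $f\in\F^+(H)$, let $\nu(f)$ be the maximum of $\sum_C\mu_C$ over all weights $\mu_C\ge0$ on the cycles with $\sum_C\mu_C\one_C\le f$. This is a continuous piecewise linear function of $f$.

\begin{definition}
Let $\deg f:=\val(f)+\nu(f)$. The \textnew{flow complex} of $H$ is
\[ \bdd(H):=\{f\in\F^+(H) : \deg f=1\}. \]
\end{definition}

If the cycles are edge-disjoint, then $\nu(f)=\sum_C\min_{e\in C}f(e)$, and we recover the definition in \cite[\S 6]{ABD}. Volumes are normalized so that a unimodular simplex has volume one. For $H$ of finite type, $h_H(t)$ denotes the $h$-polynomial of the simplicial complex of cliques.

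\begin{theorem}\label{thm:complex}
Let $H$ be of finite type. If $f=\sum_{\rho\in K}\lambda_\rho\one_\rho\in\sigma_K$, then $\deg f=\sum_\rho\lambda_\rho$. Hence the simplices $\conv\{\one_\rho:\rho\in K\}$ form a unimodular triangulation of $\bdd(H)$, the volume of $\bdd(H)$ is the number of maximal cliques, and
\[
\sum_{f\in\F^+(H)\cap\ZZ^E}t^{\deg f}=\frac{h_H(t)}{(1-t)^d}.
\]
In particular, $h_H(t)$ is the same for all framings of finite type.
\end{theorem}

\begin{proof}
An optimal packing of cycles can be completed to a decomposition of $f$ into simple routes. So $\deg f$ is the maximum total weight of such a decomposition. By continuity we may assume that $f$ is rational. After scaling, we may assume that the maximum is attained with integer weights.

Among the multisets of $\deg f$ simple routes with sum $f$, choose one of least total height. Suppose two of its members $\rho,\rho'$ are incompatible, and replace them by the clique decomposition of $\one_\rho+\one_{\rho'}$. The new routes are simple by Theorem~\ref{thm:finite}. There are at least two of them, because $\one_\rho+\one_{\rho'}$ sends two units through a common vertex. There cannot be more than two, by the maximality of $\deg f$. But the height has decreased, by Theorem~\ref{thm:height}, which is a contradiction.

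The chosen multiset is therefore the clique decomposition of $f$, which proves the first claim. The others follow from Proposition~\ref{prop:unique} and the fact that $\deg$ does not involve the framing.
\end{proof}

\subsection{Cyclic volume integer flows}

In this subsection the framing is arbitrary. We assume that all outdegrees are at most two. To arrange this, replace a vertex with outgoing edges $e_1\prec\dots\prec e_k$, where $k>2$, by a path $v_1\to\dots\to v_{k-1}$. The incoming edges go to $v_1$, the edge $e_j$ is the first edge out of $v_j$ for $j<k$, and $e_k$ is the second edge out of $v_{k-1}$. This changes neither the flows, nor the routes, nor compatibility.

Call $g\in\NN^E$ \textnew{admissible} if it vanishes on the source edges and its netflow at each internal vertex $v$ is either $\indeg(v)-1$ or $\indeg(v)-\outdeg(v)$. The vertex $v$ is \textnew{deficient} if this netflow is $\indeg(v)-2$.

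Give each edge $e$ an ordered set of $g(e)+1$ \textnew{lanes}. Together with the framing, this orders the incoming lanes and the outgoing lanes at each internal vertex $v$. We define the \textnew{predecessor map} $\pi$ from the outgoing to the incoming lanes as follows.
\begin{itemize}
\item If $v$ is deficient or has outdegree one, the two sets have the same size, and $\pi$ is the increasing bijection.
\item Otherwise there is one extra outgoing lane. Then $\pi$ is the weakly increasing surjection that identifies the last lane of the first outgoing edge with the first lane of the second.
\end{itemize}
Iterating $\pi$ from a lane traces a walk backwards in $H$.

\begin{definition}\label{def:volflow}
An admissible $g$ is a \textnew{cyclic volume integer flow} if
\begin{enumerate}
\item[(i)] every lane of a sink edge traces back to a source, and
\item[(ii)] the cycles of $\pi$ trace pairwise distinct closed routes, and their number equals the number of deficient vertices.
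\end{enumerate}
\end{definition}

For a clique $K$, let $n_K(e)$ be the number of distinct prefixes of routes of $K$ that end with $e$. An open route counts as a prefix of itself. Put $\Phi(K)(e):=n_K(e)-1$. This is the map of \cite{MMS} for acyclic graphs and of \cite[\S 6]{ABD} for cyclic ample framings.

\begin{theorem}\label{thm:bijection}
For any framing, $\Phi$ is a bijection from the cliques of size $d$ to the cyclic volume integer flows. If $H$ is of finite type, the number of these flows is $\vol\bdd(H)$.
\end{theorem}

\begin{proof}
Let $g$ be admissible with $\delta$ deficient vertices. Its total on the sink edges is the sum of its netflows over $V_0$. So the number of lanes on sink edges is
\begin{equation}\label{eq:sinks}
\sum_{v\in V_0}(\indeg(v)-1)-\delta+\#\{\text{sinks}\}=d-\delta.
\end{equation}

Let $K$ be a clique of size $d$. Its cone spans $\F(H)$, so it uses every edge. Take as the lanes of $e$ the prefixes ending with $e$, in their order. A source edge has one lane. At an internal vertex, deleting the last edge is a surjection from the outgoing lanes to the incoming lanes. It is strictly increasing on the lanes of each edge. It is weakly increasing overall, because $K$ has no crossings. Hence $\Phi(K)$ is admissible, and this surjection is its predecessor map. The lanes on sink edges are the open routes of $K$, and the cycles of $\pi$ correspond to the closed routes of $K$. By \eqref{eq:sinks} there are $\delta$ closed routes. Thus (i) and (ii) hold, and $K$ can be recovered from $\Phi(K)$.

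Conversely, let $g$ be a cyclic volume integer flow. Let $K$ consist of the routes traced from the lanes of sink edges and by the cycles of $\pi$. The map $\pi$ is strictly increasing on the lanes of each edge, and a source edge has a single lane. So if $\ell<\ell'$ are lanes entering the same vertex, the prefix traced by $\ell$ is at most the one traced by $\ell'$, and they can be equal only if they are infinite. In particular, the open routes are distinct, and $\#K=d$ by \eqref{eq:sinks} and (ii).

Consider two passages through a vertex, the first with the smaller suffix. Where the suffixes part, the first uses the lower lane. Applying $\pi$ repeatedly shows that it enters the original vertex on a weakly lower lane, so its prefix is weakly smaller. Thus $K$ is a clique.

It remains to check that $\Phi(K)=g$. Every lane not on a sink edge has a preimage under $\pi$. Taking preimages repeatedly, we either reach a sink edge or repeat a lane, and in the latter case the initial lane lies on a cycle of $\pi$. So every lane is used by $K$. By (i), the lanes with infinite prefixes lie on cycles of $\pi$, and by (ii) their prefixes are distinct. Hence distinct lanes of $e$ trace distinct prefixes, and $n_K(e)=g(e)+1$.

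The last claim follows from Theorem~\ref{thm:complex}.
\end{proof}

For an acyclic graph $G$, condition (i) is automatic and (ii) forbids deficient vertices. We recover the formula of \cite{BV,PS}:
\begin{equation}\label{eq:PS}
\vol\F_1(G)=\#\left\{g\in\NN^{E(G)} :
\begin{array}{l}g\text{ vanishes on the source edges and has}\\ \text{netflow }\indeg(v)-1\text{ at each internal }v\end{array}\right\}.
\end{equation}

\subsection{Contracting the cycles}

Let $\overline H$ be the acyclic graph obtained by contracting each strong component of $H$ to a vertex and discarding the edges of that component. Forgetting these edges defines a linear map $\res:\F(H)\to\F(\overline H)$ with kernel $\Circ(H)$. Every route of $\overline H$ lifts to $H$, so every nonnegative integer flow does too.

\begin{theorem}\label{thm:condense}
Let $H$ be of finite type.
\begin{enumerate}
\item Let $B$ be maximal among the cliques consisting of cycles. Then $\res$ maps the link of $B$ isomorphically onto a regular unimodular flag triangulation of $\F_1(\overline H)$.
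\item If $N$ is the number of such cliques $B$, then $\vol\bdd(H)\ge N\cdot\vol\F_1(\overline H)$.
\item We have $\vol\bdd(H)=\vol\F_1(\overline H)$ if and only if every cycle is exceptional. In that case, $h_H(t)$ is the Ehrhart $h^*$-polynomial of $\F_1(\overline H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The face $\val=0$ of $\F^+(H)$ spans $\Circ(H)$ and is triangulated by the cliques of cycles. So $B$ is a basis of the lattice $\Circ(H)\cap\ZZ^E$. By maximality, its link consists of open routes, and $\res$ sends these to vertices of $\F_1(\overline H)$.

Let $\bar f$ be a nonnegative integer flow on $\overline H$. Lift it to $H$ and apply Lemma~\ref{lem:absorb}. This writes $\bar f$ as the image of a nonnegative integer combination of a face of the link. Two such combinations with the same image differ by an element of $\Circ(H)\cap\ZZ^E$. They therefore become equal flows after adding cycles of $B$ to each. By Proposition~\ref{prop:unique}, they coincide. As in that proposition, existence and uniqueness imply that the link maps isomorphically onto a unimodular triangulation. It is flag because cliques are defined pairwise.

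For regularity, choose a linear form $\ell$ on $\F(H)$ with $\ell(\one_C)=\eta(C)$ for all $C\in B$, and use the heights $\eta(\rho)-\ell(\one_\rho)$. The cycles of $B$ now have height zero. By Theorem~\ref{thm:height}, among the nonnegative integer combinations of vertices of the link with image $\bar f$, the one supported on a face is the unique one of least height.

(2) By (1), exactly $\vol\F_1(\overline H)$ maximal cliques contain a given $B$. No clique contains two different $B$. Now apply Theorem~\ref{thm:complex}.

(3) If every cycle is exceptional, then $B$ is the set of all cycles and lies in every maximal clique. The clique complex is then the join of a simplex with the link of $B$. The two complexes have the same $h$-polynomial, which for a unimodular triangulation of a polytope is the $h^*$-polynomial \cite{Sta}. Conversely, if the volumes are equal, then each $B$ lies in every maximal clique. Every cycle belongs to some $B$, so every cycle is exceptional.
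\end{proof}

Thus, for every cyclic ample framing, $\vol\bdd(H)$ is given by the classical formula \eqref{eq:PS} for $\overline H$. In Example~\ref{ex:mixed}, by contrast, the volume is $5$, while $N=2$ and $\F_1(\overline H)$ is a square, of volume $2$. Outside the case of equality, we do not know how to avoid conditions (i) and (ii).

\begin{problem}
For a general graph of finite type, can $\vol\bdd(H)$ be expressed through integer flows that are subject to netflow conditions only?
\end{problem}

\section{The family of nested cycles $H_{c,p}$}\label{s:nested}

For $c\ge1$ and $p\ge2$, the graph $H_{c,p}$ of \cite[\S 8]{ABD} has vertex set $\{0,\dots,c+1\}\times\ZZ/p$. It has blue edges $(i,j)\to(i+1,j)$ for $0\le i\le c$, and red edges $(i,j)\to(i,j+1)$ for $1\le i\le c$. The colouring is a cyclic ample framing. Reversing all orders does not affect compatibility, and we let blue precede red. The \textnew{reduced fan} $\DKKred(H_{c,p})$ is the image of $\DKK(H_{c,p})$ in the quotient by the span of the monochromatic routes.

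\begin{corollary}\label{cor:nested}
The fans $\DKK(H_{c,p})$ and $\DKKred(H_{c,p})$ have $h$-polynomial $\sum_wt^{\operatorname{des}(w)}$, where $w$ runs over the permutations of the multiset $\{1^{p-1},\dots,(c+1)^{p-1}\}$.
\end{corollary}

\begin{proof}
The monochromatic routes lie in every maximal clique, so the two fans have the same $h$-polynomial. After contracting the red cycles, a unit flow is an independent choice of a point of the simplex $\Delta_{p-1}$ in each of the $c+1$ layers of blue edges. So the flow polytope is $(\Delta_{p-1})^{c+1}$. By Theorem~\ref{thm:condense},
\[
\frac{h_{H_{c,p}}(t)}{(1-t)^{(c+1)(p-1)+1}}=\sum_{m\ge0}\binom{m+p-1}{p-1}^{c+1}t^m.
\]
MacMahon's formula \cite{Mac} identifies the numerator with the descent polynomial.
\end{proof}

Setting $t=1$ recovers the multinomial volume formula of \cite{ABD}. Setting $p=2$ recovers their theorem on the $f$-vector of the mutoperhedron. For $c=1$, a triangulation of a product of two simplices dual to the cyclohedron was constructed earlier by Ceballos--Padrol--Sarmiento \cite{CPS}. For $p=3$ we obtain a new coincidence. Ardila \cite{Ard} showed that the $h$-polynomial of the bipermutahedral fan on $c+1$ letters is the $h^*$-polynomial of $(\Delta_2)^{c+1}$. So this fan has the same $f$-vector as $\DKKred(H_{c,3})$.

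\section{The mutoperhedron}\label{s:muto}

Let $n=c+1$. The mutoperhedron $\mathcal M_c$ is defined in \cite[\S 9]{ABD} as a polytope with normal fan $\DKKred(H_{c,2})$. Denote the two blue routes of $H_{c,2}$ by $\uu_1\cdots\uu_n$ and $\dd_1\cdots\dd_n$. A simple open route is determined by its blue edges, so we identify it with a word in $\{\uu,\dd\}^n$. We write $\rho_I$ for the route having the letter $\uu$ exactly in the positions $I\subseteq[n]$.

\subsection{The facets}

For $I\subseteq[n]$, let $t_1<\dots<t_r$ be the indices $t\in[n-1]$ such that exactly one of $t$ and $t+1$ lies in $I$. Define
\[
z_I:=\frac r2-\sum_{1\le k<l\le r}3^{-(t_l-t_k+l-k)}.
\]

\begin{theorem}\label{thm:ineq}
The polytope
\[
\Big\{y\in\RR^n : \sum_{i=1}^ny_i=0\ \text{ and }\ \sum_{i\in I}y_i\le z_I\ \text{ for all }\varnothing\subsetneq I\subsetneq[n]\Big\}
\]
is a realization of $\mathcal M_c$, in which the inequality for $I$ defines the facet corresponding to $\rho_I$.
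\end{theorem}

\begin{proof}
Consider the map
\[
\psi:\F(H_{c,2})\to\RR^n/\RR(1,\dots,1),\qquad f\mapsto(f(\uu_1),\dots,f(\uu_n)).
\]
It sends $\one_{\rho_I}$ to the indicator vector of $I$, so it maps the flow cone onto the whole target. Since $d=2n$, its kernel has dimension $n+1$. The $n+1$ monochromatic routes are edge-disjoint and lie in the kernel, so they span it. Thus $\psi$ identifies $\DKKred(H_{c,2})$ with a complete fan whose rays are spanned by the indicator vectors of the nonempty proper subsets.

Take $\varepsilon=1/3$ in \eqref{eq:height}. We have $a=b=1$ on red edges and $a=b=0$ on blue edges. Put
\[ \theta(f):=\widehat\eta(f)+\tfrac12\sum_{e\text{ red}}f(e). \]
The $k$-th red edge of $\rho_I$ is its $(t_k+k)$-th edge, so $\theta(\one_{\rho_I})=z_I$. A red cycle has height $-2\sum_{k\ge1}3^{-k}=-1$. Hence $\theta$ vanishes on all monochromatic routes. These lie in every maximal cone, so adding them to a flow does not change $\theta$. Therefore $\theta$ factors through $\psi$.

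By Corollary~\ref{cor:regular}, the induced function is convex, and its maximal domains of linearity are the maximal cones of the reduced fan. It is thus the support function of a polytope with this normal fan. The facet inequalities of that polytope are given by the values $z_I$ on the rays.
\end{proof}

\begin{example}
For $n=4$, we have $z_1=z_4=z_{12}=\frac12$, $z_2=z_3=\frac89$, $z_{14}=\frac{26}{27}$, and $z_{13}=\frac{205}{162}$. The remaining values follow from $z_I=z_{[n]\setminus I}$. The inequality $z_{12}+z_{24}<z_2+z_{124}$ violates submodularity. It reflects the fact that the facets $12$ and $24$ meet in $\mathcal M_3$, although they are disjoint in $\Pi_4$.
\end{example}

\subsection{A bijection on faces}

The faces of $\Pi_n$ of dimension $n-m$ correspond to the ordered set partitions of $[n]$ with $m$ blocks. Build such a partition by inserting $2,\dots,n$ in turn, and let $m_i$ be the number of blocks on $[i]$. Put $\kappa_{i+1}=2j$ if $i+1$ joins the $j$-th block. Put $\kappa_{i+1}=2j-1$ if it forms a new block, in position $j$. This is a bijection onto the set of \textnew{codes}: sequences $(\kappa_2,\dots,\kappa_n)$ with $1\le\kappa_{i+1}\le2m_i+1$, where $m_1=1$ and $m_{i+1}-m_i\in\{0,1\}$ is the parity of $\kappa_{i+1}$.

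Given a code, we define lists $L_i$ of $m_i+1$ words of length $i$. Start with $L_1=(\uu,\dd)$. To obtain $L_{i+1}$ from $L_i$, let $j=\lceil\kappa_{i+1}/2\rceil$ and proceed as follows.
\begin{enumerate}
\item If $\kappa_{i+1}$ is odd, replace the $j$-th word by two adjacent copies of it.
\item Append $\uu$ to the first $j$ words and $\dd$ to the others.
\item Reverse the block of consecutive words whose last two letters differ.
\end{enumerate}
By induction, the words of $L_i$ are distinct, the first is $\uu^i$, and the last is $\dd^i$.

\begin{theorem}\label{thm:faces}
Send a face of $\Pi_n$ to the intersection of the facets of $\mathcal M_c$ indexed by the words of $L_n$ other than $\uu^n$ and $\dd^n$. This is a dimension-preserving bijection from the nonempty faces of $\Pi_n$ to those of $\mathcal M_c$.
\end{theorem}

\begin{proof}
The nonempty faces of $\mathcal M_c$ correspond to the cliques $K$ of open routes that contain $\uu^n$ and $\dd^n$. The face of $K$ has dimension $n+1-\#K$. Since $L_n$ has $m_n+1$ words, it suffices to show that passing from a code to the set of words of $L_n$ is a bijection onto these cliques.

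For $x\in(0,1)^n$, let $f_x$ be the nonnegative flow with $f_x(\uu_i)=x_i$ and $f_x(\dd_i)=1-x_i$ that vanishes on some edge of each red cycle. Its support is acyclic. Let $K(x)$ be the clique of open routes followed by its strands.

Every clique $K$ as above is some $K(x)$. Indeed, let $f$ be a convex combination of $K$ with positive rational weights. Suppose $f$ were positive along a whole red cycle. Subtracting a small multiple of this exceptional cycle and decomposing the remainder would give a second clique decomposition of $f$. So $f=f_x$ for some $x$, and $K=K(x)$.

Assign the \emph{position} $y$ to the point $(\uu_i,y)$, and the position $1-y$ to the point $(\dd_i,y)$. Ignoring finitely many points, this identifies the $i$-th layer of blue edges with $(0,1)$. Let $\tau_i$ reflect the closed interval with endpoints $x_i$ and $x_{i+1}$, and fix all other points. We claim that strands pass from layer $i$ to layer $i+1$ by $\tau_i$.

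By symmetry, assume $x_{i+1}\le x_i$. Since blue precedes red, positions outside $[x_{i+1},x_i]$ are unchanged. A strand in position $y\in(x_{i+1},x_i)$ takes the red edge and reaches its head at level $(1-x_i)+(y-x_{i+1})$. It continues on $\dd_{i+1}$ in position $x_i+x_{i+1}-y$, as claimed. Note that a strand in position $y$ of layer $i$ continues on $\uu_{i+1}$ exactly when $y<x_{i+1}$.

Define $P_1=\{x_1\}$ and $P_{i+1}=\tau_i(P_i\cup\{x_{i+1}\})$. Then $x_i\in P_i$ for all $i$. The set $P_i$ cuts $(0,1)$ into $2\,\#P_i+1$ pieces, which are alternately open intervals and points. Let $\kappa_{i+1}$ be the index, counted from the left, of the piece containing $x_{i+1}$. This defines a code with $m_i=\#P_i$. Every code occurs, because $P_i$ depends only on $x_1,\dots,x_i$, and $x_{i+1}$ can be chosen freely.

We claim that the first $i$ letters of a strand depend only on the component of $(0,1)\setminus P_i$ containing its position in layer $i$, and that these words, read from left to right, form $L_i$. This is clear for $i=1$. In the inductive step, cutting at $x_{i+1}$ performs operation (1), recording the next edge performs (2), and applying $\tau_i$ performs (3). Hence $K(x)$ is the set of words of $L_n$. So every code gives a clique of the required kind, and every such clique arises.

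Finally, the set of words of $L_n$ determines the code. By truncation, it determines each $L_i$ as a set. If $L_i$ is known as a list, the set $L_{i+1}$ shows which of its words were extended by $\uu$, which by $\dd$, and which by both. This determines $\kappa_{i+1}$, and hence the list $L_{i+1}$.
\end{proof}

If operation (3) is omitted, the words of $L_n$ encode the chain of subsets that indexes the original face of $\Pi_n$. The block reversal is thus the only difference between the two constructions.

\begin{example}
The vertex $3|4|1|2$ of $\Pi_4$ has code $(3,1,3)$. The successive lists are
\[
(\uu,\dd),\quad(\mathsf{uu},\mathsf{du},\mathsf{dd}),\quad(\mathsf{uuu},\mathsf{dud},\mathsf{uud},\mathsf{ddd}),\quad
(\mathsf{uuuu},\mathsf{dudu},\mathsf{dudd},\mathsf{uudd},\mathsf{dddd}).
\]
Its image is the vertex of $\mathcal M_3$ on the facets $24$, $2$, and $12$. In the realization of Theorem~\ref{thm:ineq}, this is the point $\frac1{162}(-63,144,-142,61)$.
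\end{example}

\end{document}
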